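\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Fl{\operatorname{Fl}}
\def\Hom{\operatorname{Hom}}
\def\Res{\operatorname{Res}}
\def\Sym{\operatorname{Sym}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\NT{{\mathcal N}}
\def\bn{{\bf n}}
\def\bk{{\bf k}}

\title{Cobordism of flag manifolds in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
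Let $n=n_1+\dots+n_s$, and consider the manifold of orthogonal decompositions
of $\RR^n$ into subspaces of dimensions $n_1,\dots,n_s$. We determine when it
is a boundary, provided $n\ge 10m^3$, where $m=n-\max n_i$. Besides the two
conditions familiar from Grassmannians, the answer involves a third one, which
occurs only for $s\ge3$.

We also determine the oriented boundaries among complex flag manifolds in a
similar range, and among quaternionic and oriented real flag manifolds of every
type.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 57R75, 57R20, 14M15

\noindent Keywords and Phrases: flag manifold, cobordism, Stiefel--Whitney
numbers, Pontryagin numbers, push-forward map

\section*{Introduction}

Let $\bn=(n_1,\dots,n_s)$ be a sequence of $s\ge2$ positive integers with sum
$n$, and let $\KK$ be $\RR$, $\CC$ or $\HH$. The flag manifold $\Fl_\KK(\bn)$
parametrizes the decompositions of $\KK^n$ into mutually orthogonal subspaces of
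dimensions $n_1,\dots,n_s$. It is a closed manifold, whose dimension over $\KK$
is $d=\sum_{i<j}n_in_j$. Put $m=n-\max_i n_i$. Let $\bn^\circ$ be the result of
dividing $\bn$ by the largest power of $2$ that divides all its entries, and let
$n^\circ$ be the sum of the entries of $\bn^\circ$. Consider the following
conditions.
\begin{enumerate}
\item[(a)] Two entries of $\bn$ are equal.
\item[(b)] The number $n^\circ$ is even.
\item[(c)] The number $n^\circ+1$ is a power of $2$, and for some $j\ge1$ the
entries can be reordered so that
\[\bn^\circ=(1,2,4,\dots,2^{j-1},k,\dots)\quad\text{with } 2^j\nmid k.\]
\end{enumerate}

In this paper we study the problem of deciding which flag manifolds are
boundaries. Proposition \ref{bounds} shows that each of (a), (b) and (c) makes
$\Fl_\RR(\bn)$ bound. Our main result, Theorem \ref{main}, is the converse for
$n\ge10m^3$. Thus, when all the entries but one are fixed arbitrarily, the
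problem is settled for all values of the remaining entry beyond an explicit
bound. We do not prove the converse for $n<10m^3$, and we know of no
counterexample to it there.

The case $s=2$ was settled by Sankaran \cite{San91}: a Grassmannian bounds if
and only if (b) holds, the sufficiency being due to Dold. Das \cite{Das} showed
that the non-bounding Grassmannians of a given dimension are linearly
independent in cobordism. Longer flags were taken up by Sankaran and Varadarajan
\cite{SV}, and by Mukherjee and Sankaran \cite{MS}, who used actions of
elementary abelian $2$-groups with isolated fixed points to show that for
$n\le2^a$ the class of $\Fl_\RR(\bn)$ is a polynomial in classes of dimension
less than $2^a$. The sufficiency of (a) and (b) is standard, as is the fact that
$\Fl_\RR(\bn)$ does not bound when its Euler characteristic is odd. We have not
found condition (c) in the literature, nor a classification for any $s\ge3$.

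For a Grassmannian with $n$ odd, the power sum classes of the tangent bundle
coincide with those of the tautological bundle, and this is what makes a nonzero
Stiefel--Whitney number visible in \cite{San91,Das}. For longer flags the
coincidence fails. The roots of the tangent bundle are then the differences of
$m+1$ points, and the characteristic classes do not record which difference
belongs to which pair. We recover this labeling at the cost of multiplying by an
explicit product $c$ of linear forms (Proposition \ref{trace}). In the stated
range the lead monomial of $c$ is small enough for a multiple of $c$ to give a
nonzero characteristic number, unless the roots have one particular extra
symmetry. That symmetry is the source of condition (c).

In section \ref{oriented} we turn to oriented cobordism. We determine which
complex flag manifolds with $n\ge22m^3$ bound and which have infinite order, and
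we do the same for quaternionic and oriented real flag manifolds with no
restriction on $\bn$. For Grassmannians these questions were answered in
\cite{SV}.

Recovering the vertices of a graph from its edges goes back to Whitney
\cite{Whi}. Boutin and Kemper \cite{BK} used an argument of that kind to recover
a generic configuration of points from its unlabeled distances. Section
\ref{graph} gives a version with the degree bounds needed here.

\section{Characteristic numbers of flag manifolds}\label{numbers}

A closed manifold bounds if and only if its Stiefel--Whitney numbers vanish
\cite{Thom}. A closed oriented manifold has finite order in oriented cobordism
if and only if its Pontryagin numbers vanish, and it is an oriented boundary if
and only if both kinds of numbers vanish \cite{Thom,Wall}. We recall two ways of
computing these numbers for a flag manifold. Let $\xi_1,\dots,\xi_s$ be its
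tautological bundles. The tangent bundle is $\bigoplus_{i<j}\Hom(\xi_i,\xi_j)$;
see \cite{Lam}.

Let $Y$ be a set of $n$ elements of a field of characteristic $2$. A {\em
partition of type $\bn$} is a sequence $S=(S_1,\dots,S_s)$ of disjoint subsets
of $Y$ with $|S_i|=n_i$. Its {\em weights} are the $d$ nonzero elements $u+v$,
where $\{u,v\}$ runs over the pairs lying in different parts. They form a
multiset $\omega(S)$.

\begin{lemma}\label{localization}
Let $\phi$ be a homogeneous symmetric polynomial over $\FF_2$ of degree $d$ in
$d$ variables. The corresponding Stiefel--Whitney number is
\[\phi[\Fl_\RR(\bn)]=\sum_S\frac{\phi(\omega(S))}{\prod_{x\in\omega(S)}x},\]
where $S$ runs over the partitions of $Y$ of type $\bn$.
\end{lemma}

\begin{proof}
When the elements of $Y$ are indeterminates, this is the fixed point formula of
\cite{tD,KS} for the group of diagonal matrices in $O(n)$, whose fixed points
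are the coordinate flags. The identity may be specialized to any $Y$, because
the denominators remain nonzero.
\end{proof}

For the second formula, order the entries so that $n_s$ is the largest, and let
$F=\Fl_\KK(\bn)$ with $\KK=\RR$ or $\CC$. Coefficients are taken in $\FF_2$ in
the real case and in $\QQ$ in the complex case, and $R$ denotes the polynomial
ring in $y_1,\dots,y_m$ over that field. Divide $\{1,\dots,m\}$ into consecutive
{\em blocks} $I_1,\dots,I_{s-1}$ with $|I_i|=n_i$, and let
$W=\prod_i\Sym(I_i)$. Let
\[\rho:\tilde F=\Fl_\KK(1,\dots,1,n_s)\longrightarrow F\]
be the map for which $\rho^*\xi_i$ is the sum of the tautological line bundles
$\lambda_a$ with $a\in I_i$. We let $y_a$ stand for the first Stiefel--Whitney
or Chern class of $\lambda_a^*$. The map $\rho^*$ is injective, and the elements
of $R^W$ define cohomology classes on $F$. Put
\[\Delta=\prod_{1\le a<b\le m}(y_b-y_a),\qquad
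\Delta_W=\prod_{i}\ \prod_{a<b\text{ in }I_i}(y_b-y_a).\]

The next lemma is standard; compare \cite{Stong,DP}.

\begin{lemma}\label{coefficient}
For $h\in R$, the number $\int_F\sum_{w\in W}w(h)$ is, up to sign, the
coefficient of $(y_1\cdots y_m)^{n-1}$ in $h\Delta\Delta_W$.
\end{lemma}

\begin{proof}
The map $\rho$ is a fiber product of complete flag bundles, so
$\rho_*(g)=\pm\sum_ww(g/\Delta_W)$ for $g\in R$. Hence the integral is
$\pm\int_{\tilde F}h\Delta_W$. The manifold $\tilde F$ is cut out transversally
in $(\KK\PP^{n-1})^m$ by the inner products of the pairs of lines, which form a
section of a bundle with Euler class $\pm\Delta$.
\end{proof}

Let $E$ be the set of edges of the complete graph on $\{0,1,\dots,m\}$, and let
$M=|E|=m(m+1)/2$. We write $ab$ for the edge joining $a$ and $b$. Put $y_0=0$,
and for $e=ab$ with $a<b$ define
\[\ell_e=y_b-y_a,\qquad
\mu_e=\begin{cases}
n&\text{if }a=0,\\
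-2&\text{if $a$ and $b$ lie in the same block},\\
-1&\text{otherwise.}
\end{cases}\]
We substitute $\rho^*\xi_s=n-\sum_a\lambda_a$ into the formula for the tangent
bundle. The summands with $j=s$ contribute each edge $0b$ with multiplicity $n$
and every other edge with multiplicity $-2$. The remaining summands contribute
once each edge joining two different blocks. Therefore
\begin{equation}\label{total}
\rho^*w(\Fl_\RR(\bn))=\prod_{e\in E}(1+\ell_e)^{\mu_e},\qquad
\rho^*p(\Fl_\CC(\bn))=\prod_{e\in E}(1+\ell_e^2)^{\mu_e}.
\end{equation}
A permutation $\pi$ of $\{0,\dots,m\}$ acts on $R$ by
$\pi(y_a)=y_{\pi(a)}-y_{\pi(0)}$, so that $\pi(\ell_e)=\pm\ell_{\pi e}$.

\begin{remark}\label{fields}
The mod $2$ cohomology rings of $\Fl_\CC(\bn)$ and $\Fl_\HH(\bn)$, together with
their total Stiefel--Whitney classes, are obtained from those of $\Fl_\RR(\bn)$
by multiplying degrees by $2$ and by $4$; see \cite{BH,San91}. So if one of the
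three manifolds is an unoriented boundary, then all three are.
\end{remark}

\section{Flag manifolds that bound}

The following lemma is well known for Grassmannians \cite{San91,Das}.

\begin{lemma}\label{doubling}
The manifold $\Fl_\RR(2\bn)$ bounds if and only if $\Fl_\RR(\bn)$ does.
\end{lemma}

\begin{proof}
Let $Y'$ be a set of $n$ indeterminates, let $t$ be another indeterminate, and
apply Lemma \ref{localization} to $Y=Y'\cup(Y'+t)$. Translation by $t$ is an
involution on the partitions of type $2\bn$ that preserves weights, so only the
fixed partitions contribute. They correspond to the partitions $S'$ of $Y'$ of
type $\bn$, each weight $x$ of $S'$ giving four weights $x,x,x+t,x+t$. In the sum
that remains we may set $t=0$. Since
$\prod(1+x)^4=\sum_ie_i(\omega(S'))^4$, where $e_i$ is the $i$-th elementary
symmetric polynomial, we find
\[w_{4i_1}\cdots w_{4i_r}[\Fl_\RR(2\bn)]
=\bigl(w_{i_1}\cdots w_{i_r}[\Fl_\RR(\bn)]\bigr)^4,\]
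and all other Stiefel--Whitney numbers of $\Fl_\RR(2\bn)$ are zero.
\end{proof}

\begin{proposition}\label{bounds}
If one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} holds, then $\Fl_\RR(\bn)$
bounds.
\end{proposition}

\begin{proof}
By Lemma \ref{doubling} we may assume that $\bn=\bn^\circ$. By Lemma
\ref{localization} it suffices to find a set $Y$ and an involution on its
partitions of type $\bn$ that preserves weights and has no fixed point. In case
(a) we exchange two parts of equal size. In case (b) we take $Y$ stable under a
nonzero translation; the translation fixes no partition, because some $n_i$ is
odd.

In case (c), let $Y$ be the set of nonzero elements of the field with $n+1$
elements. We have $n_i=2^{i-1}$ for $i\le j$, and $2^j\nmid n_{j+1}$. Given a
partition $S$ and an index $0\le i\le j$, put
$V_i=\{0\}\cup S_1\cup\dots\cup S_i$, so that $|V_i|=2^i$. Call $i$ {\em good} if
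$V_i$ is an additive subgroup and each $S_h$ with $h>i$ is a union of cosets of
$V_i$. The index $0$ is good and the index $j$ is not. Let $i+1$ be the first
index that is not good.

The part $S_{i+1}$ has $2^i$ elements, so it is a single coset $v+V_i$, and
$V_{i+1}$ is a subgroup. Define $S'$ by
\[S'_h=S_h\quad(h\le i+1),\qquad S'_h=S_h+v\quad(h>i+1).\]
This is a partition of $Y$, since the complement of $V_{i+1}$ is stable under
translation by $v$. It does not depend on the choice of $v$, since $i$ is good.
It differs from $S$, since $i+1$ is not good. The indices $0,\dots,i$ are good
for $S'$ and $i+1$ is not, so $S\mapsto S'$ is an involution. Finally,
translating a part does not change the sums of pairs within it. The weights are
the sums of all the other pairs in $Y$, so $\omega(S')=\omega(S)$.
\end{proof}

\section{Edges of a complete graph}\label{graph}

In this section we assume $m\ge2$. By a {\em triple} we mean a set of three
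edges. A triple $\{e,e',e''\}$ is a triangle if and only if
$\ell_e+\ell_{e'}+\ell_{e''}$ vanishes mod $2$, and also if and only if one of
the {\em signed sums} $\ell_e\pm\ell_{e'}\pm\ell_{e''}$ vanishes over $\QQ$.

\begin{definition}
Let $\NT$ be the set of triples that are not triangles and that contain either
the edge $01$, or the edge $02$, or two edges through the vertex $0$.
\end{definition}

\begin{lemma}\label{rigid}
A permutation $\pi$ of $E$ that sends no member of $\NT$ to a triangle is induced
by a unique permutation of the vertices.
\end{lemma}

\begin{proof}
Every edge lies in exactly $m-1$ triangles. The preimages of the triangles
containing $\pi(01)$ are triples containing $01$, so by hypothesis they are
triangles. Thus $\pi$ sends every triangle containing $01$ to a triangle, and the
same holds for $02$.

The hypothesis is unchanged if $\pi$ is followed by a permutation of the
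vertices, so we may assume that $\pi$ fixes $01$, $02$ and $12$. For $a\ge3$ the
edge $\pi(0a)$ meets both $01$ and $02$. It is not $12$, so it passes through
$0$. After another permutation of the vertices, $\pi$ fixes every edge through
$0$. Now for distinct $a,b\ge1$ the triple $\{0a,0b,\pi^{-1}(ab)\}$ is sent to a
triangle, so it is a triangle, and $\pi^{-1}(ab)=ab$. Uniqueness holds because
there are at least three vertices.
\end{proof}

We order monomials, including those with negative exponents, lexicographically
with $y_m>\dots>y_1$. The {\em lead variable} of a nonzero linear form is the
variable of largest index in it. The lead monomial of a product of linear forms
is the product of their lead variables.

\begin{lemma}\label{count}
At most $3M$ members of $\NT$ have any given sum mod $2$. For each $a$, at most
$4mM$ members of $\NT$ have a signed sum with lead variable $y_a$, whether the
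coefficients are taken in $\FF_2$ or in $\QQ$.
\end{lemma}

\begin{proof}
There are at most $3M$ pairs of edges that contain $01$, contain $02$, or consist
of two edges through $0$. Each member of $\NT$ contains such a pair, and is
determined by the pair together with its own sum mod $2$. This proves the first
claim.

For the second we may assume $m\ge3$, since otherwise $\NT$ is empty. If $a\le2$,
the sum mod $2$ is $y_1$, $y_2$ or $y_1+y_2$, which leaves at most $9M\le4mM$
triples. If $a\ge3$, the triple contains one of the $m$ edges through $a$. At most
$2mM$ such triples contain $01$ or $02$. At most $mM$ contain $0a$ and a second
edge through $0$. At most $m\binom m2\le mM$ contain two edges through $0$ other
than $0a$.
\end{proof}

\section{Flag manifolds that do not bound}

Throughout this section $R=\FF_2[y_1,\dots,y_m]$ and $F=\Fl_\RR(\bn)$. Let
$C\subseteq R^W$ be the subring generated by the homogeneous components of
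$\prod_e(1+\ell_e)^{\mu_e}$. By \eqref{total}, $F$ bounds if and only if $\int_F$
vanishes on $C$. Let $A$ be the group of those permutations $\pi$ of the vertices
that satisfy $\mu_{\pi e}\equiv\mu_e\pmod4$ for all $e\in E$.

\begin{proposition}\label{trace}
Suppose that $n$ is odd and $m\ge2$. There is a product $c\in R$ of nonzero
linear forms with the following properties:
\begin{enumerate}
\item $\sum_{\pi\in A}\pi(cf)\in C$ for every $f\in R$;
\item for each $a$, at most $12mM$ of the factors have lead variable $y_a$; and
\item at most $8M$ of the factors are equal to $y_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[E_1=\{e\mid\mu_e\equiv1\text{ or }3\bmod4\},\qquad
E_2=\{e\mid\mu_e\equiv1\text{ or }2\bmod4\}.\]
Then $E=E_1\cup E_2$, the edges through $0$ lie in $E_1$, and a permutation of $E$
preserves $\mu$ mod $4$ if and only if it preserves $E_1$ and $E_2$. Let
$\Lambda\subseteq R$ be the ring of symmetric polynomials in the forms $\ell_e$
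with $e\in E_1$, and let $C'$ be the ring generated by $C$ and $\Lambda$.

We first produce some power sums. In any fixed range of degrees, adding a large
power of $2$ to each $\mu_e$ does not change $\prod_e(1+\ell_e)^{\mu_e}$. We may
therefore compute as if the $\mu_e$ were positive. Then $C$ consists of the
symmetric polynomials in the list where $\ell_e$ is repeated $\mu_e$ times. The
first two elementary symmetric polynomials in the $k$-th powers of the members of
that list are
\[p_k=\sum_{e\in E_1}\ell_e^k\qquad\text{and}\qquad
t_k=\sum_{\{e,e'\}\subseteq E_1}\ell_e^k\ell_{e'}^k
+\sum_{e\in E}\binom{\mu_e}2\ell_e^{2k},\]
where $e\ne e'$ in the first sum for $t_k$. Both lie in $C$. That first sum lies
in $\Lambda$, and $\binom\mu2$ is odd exactly when $\mu\equiv2$ or $3\pmod4$. By
considering $t_k+p_{2k}$ we see that
\[\sum_{e\in E_2}\ell_e^{2k}\in C'.\]

The sum of the images of a monomial under {\em all} permutations of its variables
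is a polynomial with integer coefficients in the power sums. (Use
inclusion-exclusion over set partitions to express a sum over injective maps by
sums over arbitrary maps.) Hence $C$ contains the set $J$ of all sums
\[\sum_{\alpha\in\Sym(E_1)}G\bigl((\ell_{\alpha e})_{e\in E_1}\bigr),\]
where $G$ is a polynomial over $\FF_2$. Likewise $C'$ contains the corresponding
sums formed from the $\ell_e^2$ with $e\in E_2$. Since $J\Lambda\subseteq J$, we
have $JC'\subseteq C$. Working one monomial at a time, we conclude that
\begin{equation}\label{doublesum}
\sum_{\alpha\in\Sym(E_1)}\ \sum_{\beta\in\Sym(E_2)}
G\bigl((\ell_{\alpha e})_{e\in E_1},(\ell_{\beta e}^2)_{e\in E_2}\bigr)\in C
\end{equation}
for every polynomial $G$ over $\FF_2$ in variables $x_e$ $(e\in E_1)$ and $z_e$
$(e\in E_2)$.

For $e\notin E_2$ let $z_e$ be an abbreviation for $x_e^2$. We apply
\eqref{doublesum} to
\[G=f(x_{01},\dots,x_{0m})
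\prod_{\substack{e\in E_1,\ e'\in E_2\\ e\ne e'}}(x_e^2+z_{e'})
\prod_{\{e,e',e''\}\in\NT}(z_e+z_{e'}+z_{e''}).\]
Suppose the term indexed by $(\alpha,\beta)$ is nonzero. The first product shows
that $\alpha^{-1}g=\beta^{-1}g$ for each $g\in E_1\cap E_2$. Thus $\alpha$ and
$\beta$ preserve $E_1\cap E_2$ and agree on it, so they are the restrictions of
one permutation $\pi$ of $E$. Each $z_e$ is then evaluated at $\ell_{\pi e}^2$, so
the second product shows that $\pi$ sends no member of $\NT$ to a triangle. By
Lemma \ref{rigid}, $\pi$ belongs to $A$. Conversely, each $\pi\in A$ gives one
pair $(\alpha,\beta)$, and its term is $\pi(cf)$, where
\[c=\prod_{\substack{e\in E_1,\ e'\in E_2\\ e\ne e'}}(\ell_e+\ell_{e'})^2
\prod_{\{e,e',e''\}\in\NT}(\ell_e+\ell_{e'}+\ell_{e''})^2.\]
This proves part 1.

At most $2mM$ ordered pairs $(e,e')$ include an edge through $a$, and at most $M$
satisfy $\ell_e+\ell_{e'}=y_1$. Together with Lemma \ref{count} this gives the
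bounds $2(2mM+4mM)$ and $2(M+3M)$ in parts 2 and 3.
\end{proof}

\begin{lemma}\label{group}
Suppose that $n$ is odd, $m\ge2$, and $n_1<\dots<n_s$. If $n_1=1$ and
$n\equiv3\pmod4$, then $A=W\times\langle\sigma\rangle$, where $\sigma$ is the
transposition of the vertices $0$ and $1$. Otherwise $A=W$.
\end{lemma}

\begin{proof}
The graph formed by the edges with $\mu_e\equiv2\pmod4$ has components
$\{0\},I_1,\dots,I_{s-1}$. An element of $A$ permutes them, and their sizes are
distinct unless $I_1=\{1\}$. In that case $\sigma$ exchanges the edges $0a$ and
$1a$ for $a\ge2$, so it lies in $A$ if and only if $n\equiv-1\pmod4$.
\end{proof}

\begin{proposition}\label{generic}
Suppose that $n$ is odd, $m\ge2$, $n_1<\dots<n_s$, and $n\ge10m^3$. If $n_1>1$,
or if $n+1$ is not a power of $2$, then $F$ does not bound.
\end{proposition}

\begin{proof}
Take $c$ as in Proposition \ref{trace}. Since $m\ge2$, we have
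\begin{equation}\label{room}
12mM+2m=6m^3+6m^2+2m<10m^3\le n.
\end{equation}

Suppose first that $A=W$. By \eqref{room}, every exponent in the lead monomial of
$c\Delta\Delta_W$ is at most $n-1$. Let $f$ be the quotient of
$(y_1\cdots y_m)^{n-1}$ by that monomial. By Lemma \ref{coefficient}, the element
$\sum_{w\in W}w(cf)$ of $C$ has integral $1$.

By Lemma \ref{group}, the remaining case is the one where $n_1=1$ and
$A=W\times\langle\sigma\rangle$. Let $q$ be the largest power of $2$ dividing
$n+1$. By hypothesis $q\le(n+1)/3$. Write $y=y_1$ and $U=y_2\cdots y_m$, and work
in the ring
\[L=\FF_2[y_2^{\pm1},\dots,y_m^{\pm1}][[y]].\]
The involution $\sigma$ fixes $y$ and sends $y_a$ to $y_a+y$ for $a\ge2$, so it
extends continuously to $L$. Let $\Res:L\to\FF_2[[y]]$ take the coefficient of
$U^{-1}$. For $k\in\ZZ$, the coefficient of $y_a^{-1}$ in
$(y_a+y)^k=\sum_{i\ge0}\binom ki y^iy_a^{k-i}$ is $1$ if $k=-1$ and is $0$
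otherwise. Hence $\Res\circ\,\sigma=\Res$.

Put $\Theta=\Delta\Delta_WU^{-n}$. By Lemma \ref{coefficient}, the integral of
$\sum_{\pi\in A}\pi(cf)$ is the coefficient of $y^{n-1}$ in
\begin{equation}\label{residue}
\Res\bigl((cf+\sigma(cf))\,\Theta\bigr)=\Res\bigl(cf\,(\Theta+\sigma\Theta)\bigr).
\end{equation}
The polynomial
\[D=U\Delta\Delta_W=\Delta_W\prod_{a\ge2}y_a(y_a+y)\prod_{2\le a<b}(y_a+y_b)\]
is fixed by $\sigma$, and $\Theta=DU^{-n-1}$. Because $(n+1)/q$ is odd, we get
\begin{align*}
\Theta+\sigma\Theta
&=DU^{-n-1}\Bigl(1+\prod_{a\ge2}(1+y/y_a)^{-n-1}\Bigr)\\
&=DU^{-n-1}\Bigl(y^q\sum_{a\ge2}y_a^{-q}+\text{higher powers of }y\Bigr).
\end{align*}
Let $y^\kappa$ be the largest power of $y$ dividing $c$, and let $P$ be the result
of setting $y=0$ in $cD/y^\kappa$. The lowest term of $c\,(\Theta+\sigma\Theta)$,
as a series in $y$, is
\[y^{\kappa+q}\cdot PU^{-n-1}\sum_{a\ge2}y_a^{-q}.\]
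Setting $y=0$ does not change the lead variable of a linear form other than $y$.
So $P\ne0$, and by \eqref{room} the exponents in its lead monomial are less than
$n$. The lead monomial of $PU^{-n-1}\sum_a y_a^{-q}$ therefore has the form
$\prod_{a\ge2}y_a^{-k_a-1}$ with all $k_a\ge0$. Moreover
$\kappa\le8M\le3m^3\le3n/10$, so $\kappa+q\le n-1$. Thus
\[f=y^{\,n-1-\kappa-q}\prod_{a\ge2}y_a^{k_a}\]
belongs to $R$, and for this $f$ the coefficient of $y^{n-1}$ in \eqref{residue}
is $1$.
\end{proof}

Now we can treat a general sequence $\bn$ in the stable range.

\begin{theorem}\label{main}
Suppose that $n\ge10m^3$, and let $\KK$ be $\RR$, $\CC$ or $\HH$. Then
$\Fl_\KK(\bn)$ is an unoriented boundary if and only if one of the conditions
{\rm(a)}, {\rm(b)}, {\rm(c)} holds.
\end{theorem}

\begin{proof}
By Remark \ref{fields} we may take $\KK=\RR$, and Proposition \ref{bounds} gives
one implication. Assume that none of the conditions holds. We show by induction
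on $n$ that $F$ does not bound. Passing from $\bn$ to $\bn^\circ$ preserves the
inequality $n\ge10m^3$, so by Lemma \ref{doubling} we may assume $\bn=\bn^\circ$.
Then $n$ is odd, and after reordering $n_1<\dots<n_s$. If $m=1$, then
$F=\RR\PP^{n-1}$ has odd Euler characteristic. In view of Proposition
\ref{generic}, we are left with the case where $m\ge2$, $n_1=1$, and $n+1$ is a
power of $2$.

Since (c) fails for $j=1$, the entries $n_2,\dots,n_s$ are even. Write
$\bn=(1,2\bk)$. The sequence $\bk$ has at least two entries, they are distinct,
and their sum $(n-1)/2$ is odd. If $\bk$ satisfied (c) for some $j$, then $\bn$
would satisfy it for $j+1$. Also $(n-1)/2\ge10((m-1)/2)^3$. By induction and Lemma
\ref{doubling}, some monomial $\phi$ in the Stiefel--Whitney classes has
$\phi[\Fl_\RR(2\bk)]=1$.

The manifold $\Fl_\RR(2\bk)$ is the fiber of the map $F\to\RR\PP^{n-1}$ defined by
$\xi_1$. It has trivial normal bundle and is dual to $w_1(\xi_1)^{n-1}$. On the
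other hand,
\[w_1(F)=\sum_i(n-n_i)w_1(\xi_i)=\sum_{i\ge2}w_1(\xi_i)=w_1(\xi_1).\]
Therefore $(w_1^{n-1}\phi)[F]=\phi[\Fl_\RR(2\bk)]=1$.
\end{proof}

\section{Examples}

\begin{example}
The manifolds $\Fl_\RR(1,3,11)$, $\Fl_\RR(1,5,9)$ and $\Fl_\RR(1,2,3,4,5)$ satisfy
neither (a) nor (b). They all have $n=15$, and they bound by condition (c) with
$j=1$. The manifold $\Fl_\RR(1,2,6,22)$ bounds by condition (c) with $j=2$.
\end{example}

\begin{example}
For $k\ge636$, Theorem \ref{main} says that $\Fl_\RR(1,3,k)$ bounds if and only if
$k$ is even or $k+5$ is a power of $2$. The other values of $k$ give non-bounding
flag manifolds of odd dimension $4k+3$. By contrast, every Grassmannian of odd
dimension bounds.
\end{example}

\begin{example}
Fix distinct integers $n_1,\dots,n_{s-1}\ge2$, not all even, and let $m$ be their
sum. For $n\ge10m^3$, the manifold $\Fl_\RR(n_1,\dots,n_{s-1},n-m)$ bounds if and
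only if $n$ is even. If two of the fixed entries share a nonzero binary digit, then
the Euler characteristic is even for every $n$, so it detects none of these
manifolds.
\end{example}

\section{Oriented cobordism}\label{oriented}

In this section we prove an analogue of Theorem \ref{main} for Pontryagin numbers.
Cohomology now has coefficients in $\QQ$, and $R=\QQ[y_1,\dots,y_m]$.

If $n_i=n_j=k$ with $i\ne j$, then exchanging the two subspaces is a diffeomorphism
of $\Fl_\CC(\bn)$ of degree $(-1)^k$. Indeed, we may assume that $j=i+1$, and then
its differential is conjugate linear on the summand $\Hom(\xi_i,\xi_j)$, which has
rank $k^2$, and is complex linear on the sum of the others. A manifold with a
diffeomorphism of degree $-1$ has no nonzero Pontryagin number.

\begin{theorem}\label{complex}
Suppose that $n\ge22m^3$. Then:
\begin{enumerate}
\item $\Fl_\CC(\bn)$ has infinite order in oriented cobordism if and only if $d$ is
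even and the odd entries of $\bn$ are distinct; and
\item $\Fl_\CC(\bn)$ is an oriented boundary if and only if either two odd entries
are equal, or $d$ is odd and one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 follows from part 1 and Theorem \ref{main}. The conditions in part 1 are
necessary, by the preceding paragraph and because the real dimension is $2d$.
Assume that they hold, and write $F=\Fl_\CC(\bn)$. If $m=1$, then $F$ is a
projective space with signature $1$, so suppose $m\ge2$.

Let $C\subseteq R$ now be the $\QQ$-algebra generated by the sums
$\sum_e\mu_e\ell_e^{2k}$ for $k\ge0$. By \eqref{total}, its elements represent
polynomials in the Pontryagin classes of $F$. For any polynomial $G$ in variables
$z_e$ $(e\in E)$ with coefficients in $C$, we have
\begin{equation}\label{weighted}
\sum_{\alpha:E\to E}\Bigl(\prod_{e}\mu_{\alpha e}\Bigr)\,
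G\bigl((\ell_{\alpha e}^2)_{e\in E}\bigr)\in C,
\end{equation}
where $\alpha$ runs over all maps. This holds because the sum factors when $G$ is a
monomial. Introduce the following elements of $C[z]$:
\[D_e=\prod_{e'\ne e}(z_e-z_{e'}),\qquad
T_e=\sum_{g\in E}\mu_g\prod_{e'\ne e}(\ell_g^2-z_{e'}).\]
If $\alpha$ is a bijection, then the value of $T_e$ is $\mu_{\alpha e}$ times the
value of $D_e$. Let $H$ be the quadratic form determined by
\[H(u^2,v^2,w^2)=(u+v+w)(u+v-w)(u-v+w)(u-v-w),\]
and put
\[G_0=\prod_{e\in E}\Bigl(D_e\prod_{\mu\in\{n,-1,-2\}\setminus\{\mu_e\}}
(T_e-\mu D_e)\Bigr)\prod_{\{e,e',e''\}\in\NT}H(z_e,z_{e'},z_{e''}).\]
Suppose $G_0$ has a nonzero value at $\alpha$. Its three kinds of factors show in
turn that $\alpha$ is a bijection, that $\mu_{\alpha e}=\mu_e$ for all $e$, and
that $\alpha$ sends no member of $\NT$ to a triangle. By Lemma \ref{rigid},
$\alpha$ belongs to the group $A'$ of vertex permutations that fix $0$ and permute
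the blocks. For $\alpha\in A'$ the value is $\alpha(c)$, where $c$ is a fixed
nonzero rational multiple of
\[\prod_{e}\prod_{e'\ne e}(\ell_e^2-\ell_{e'}^2)^3
\prod_{\{e,e',e''\}\in\NT}H(\ell_e^2,\ell_{e'}^2,\ell_{e''}^2).\]
The squares $\ell_e^2$ span the quadratic forms in $R$, so each homogeneous
$f\in R$ of even degree is a polynomial in them. Applying \eqref{weighted} to the
product of $G_0$ and that polynomial gives $\sum_{\pi\in A'}\pi(cf)\in C$.

The polynomial $c$ has even degree and is a product of nonzero linear forms. By
Lemma \ref{count}, at most $6\cdot2mM+4\cdot4mM=28mM$ of them have any given lead
variable. Since $28mM+2m<22m^3\le n$, the lead monomial of $c\Delta\Delta_W$
divides $(y_1\cdots y_m)^{n-1}$. Let $f$ be the quotient. Its degree is
$d-\deg c$, which is even. The group $A'/W$ acts on $F$ by permuting subspaces of
equal, hence even, dimension, so it preserves the orientation. Consequently
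\[\int_F\sum_{\pi\in A'}\pi(cf)=[A':W]\int_F\sum_{w\in W}w(cf),\]
and this is nonzero by Lemma \ref{coefficient}.
\end{proof}

\begin{example}
For large odd $k$, the manifold $\Fl_\CC(1,3,5,k)$ has infinite order, although its
signature is zero. For large odd $k$, the manifold $\Fl_\CC(1,3,k)$ is an oriented
boundary if $k+5$ is a power of $2$, and otherwise it represents a nonzero torsion
class.
\end{example}

The quaternionic case is easier and needs no bound on $m$, because there the first
Pontryagin class already separates subspaces of different dimensions.

\begin{theorem}\label{quaternionic}
Let $X$ be $\Fl_\HH(\bn)$ or $\Fl_\RR(2\bn)$, with $\bn$ arbitrary. If two odd
entries of $\bn$ are equal, then $X$ is an oriented boundary. Otherwise $X$ has
infinite order in oriented cobordism.
\end{theorem}

\begin{proof}
The manifold $X$ is orientable, and its rational cohomology ring is that of
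$\Fl_\CC(\bn)$ with the degrees doubled; see \cite{BH,FM}. The Chern roots of
$\xi_i$ correspond to the squares $x_a^2$ of the weights of $\xi_i$ on $X$, so the
isomorphism commutes with exchanging subspaces of equal dimension. If two odd
entries are equal, then $X$ has a diffeomorphism of degree $-1$. Its
Stiefel--Whitney numbers also vanish, by condition (a), so it is an oriented
boundary.

Suppose the odd entries are distinct. Let $Z_i\in H^4(X)$ correspond to
$c_1(\xi_i)$. The roots of the tangent bundle are the $x_a\pm x_b$, with $a$ and
$b$ belonging to different subspaces. Since $\sum_iZ_i=0$, we get
\[p_1(X)=2\sum_i(n-n_i)Z_i=-2\sum_in_iZ_i.\]
Let $k_1,\dots,k_r$ be the distinct entries of $\bn$, with multiplicities
$t_1,\dots,t_r$. Adding up the subspaces of equal dimension gives a fibration
$X\to X'$, where $X'$ is the manifold of the same kind attached to
$(t_1k_1,\dots,t_rk_r)$, or a point if $r=1$. Let $4d'$ be its dimension. The class
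$p_1(X)$ is the pull-back of $\beta=-2\sum_jk_jZ'_j$. As the $k_j$ are distinct,
$\beta$ corresponds to the class of an invariant symplectic form on the complex
flag manifold, so $\beta^{d'}\ne0$. Let $L_i$ denote the Hirzebruch classes. Then
$p_1^{d'}L_{d-d'}[X]$ is a nonzero multiple of the signature of the fiber.

The fiber is the product of the manifolds attached to the sequences
$(k_j,\dots,k_j)$ of length $t_j\ge2$, and these $k_j$ are even. Up to sign, each
factor has the intersection form of the corresponding complex flag manifold. By the
Hodge index theorem, its signature is, up to sign, the value of the Gaussian
multinomial coefficient at $-1$. That value is $(t_jk_j/2)!/((k_j/2)!)^{t_j}$,
which is not zero.
\end{proof}

\begin{corollary}
The oriented flag manifold $SO(n)/(SO(n_1)\times\dots\times SO(n_s))$ has infinite
order in oriented cobordism if all the $n_i$ are even and those congruent to $2$
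mod $4$ are distinct. In every other case it is an oriented boundary.
\end{corollary}

\begin{proof}
It is a regular covering of $\Fl_\RR(\bn)$ of even degree, so its Stiefel--Whitney
numbers vanish. If all the $n_i$ are even, then Theorem \ref{quaternionic} decides
whether its Pontryagin numbers vanish. If exactly one is odd, then $\Fl_\RR(\bn)$
is not orientable, so some deck transformation has degree $-1$. If at least two are
odd, then a circle in $SO(n)$ fixing at most a line in $\RR^n$ fixes no flag, and
the Pontryagin numbers vanish by \cite{Bott}.
\end{proof}

\begin{remark}
The only orientable real flag manifolds not covered by Theorem \ref{quaternionic}
are those with all $n_i$ odd. Their Pontryagin numbers vanish by the last argument.
So for $n\ge10m^3$ they are oriented boundaries exactly when one of (a), (b), (c)
holds.
\end{remark}

\end{document}
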